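\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ttt}[theo]{}
\newtheorem{facts}[theo]{Facts}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\p}{\mathfrak p}
\newcommand{\cl}{\mathrm h}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{#1 step.} #2\par\noindent}

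\begin{document}

\title{Real multiplication on $K3$ surfaces of Picard rank 16}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Elsenhans and Jahnel on $K3$ surfaces with real multiplication by $\Q(\sqrt5)$ and $\Q(\sqrt{13})$, and find the Picard rank of every rational member of their two families. We give explicit families for $\Q(\sqrt{13})$ and $\Q(\sqrt{17})$. Exactly ten maximal real quadratic orders turn out to be endomorphism rings for infinitely many six-line double planes over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

For elliptic curves with complex multiplication (CM), the basic questions have complete answers. One can write down equations, one knows which rational $j$-invariants belong to CM curves, and one knows the nine fields that occur over $\Q$.

For a complex projective $K3$ surface $X$ with transcendental lattice $T(X)$, the object to look at is the field $E(X)$ of Hodge endomorphisms of $T(X)_\Q$. If it is totally real and different from $\Q$ then $X$ is said to have real multiplication (RM). This forces the Picard rank to be at most $16$. The present article deals with the three questions above in rank $16$, for double planes branched over six lines. B.~van Geemen \cite{Ge} showed by analytic means that RM occurs along curves in their moduli space, and asked for equations.
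\medskip

\noindent\emph{Earlier work.}
The first explicit examples are due to A.-S.~Elsenhans and J.~Jahnel \cite{EJ14}. They found the $K3$ surfaces
\begin{align*}
X^{(2,t)}\colon w^2={}&[\tfrac18(t^2-4t+2)y^2+(t^2-2t+2)yz+(t^2-4t+2)z^2]\\
&\cdot[\tfrac18(t^2+4t+2)x^2+(t^2+2t+2)xz+(t^2+4t+2)z^2]\\
&\cdot[2x^2+(t^2+2)xy+t^2y^2],\\
X^{(5,t)}\colon w^2={}&[y^2+tyz+\tfrac5{16}(t+2)^2z^2][x^2+xz+\tfrac1{320}(t+10)^2z^2]\\
&\cdot[x^2+xy+\tfrac1{20}y^2],\\
X^{(13)}\colon w^2={}&(25y^2+26yz+13z^2)(x^2+2xz+13z^2)(9x^2+26xy+13y^2).
\end{align*}
Their main theorem \cite[Theorem~6.6]{EJ14} says that $X^{(2,t)}$ has geometric Picard rank $16$ and RM by $\Q(\sqrt2)$ when $t\equiv1\pmod{17\cdot23}$. For the other surfaces, they conjectured the congruences $\#X_p(\F_p)\equiv1\pmod p$ that RM by $\Q(\sqrt5)$ and $\Q(\sqrt{13})$ would explain \cite[Conjecture~5.13]{EJ14}.

Later \cite{EJ20}, they proved that $\sqrt2\in E(X^{(2,t)})$ throughout the family, and treated a different family for $\Q(\sqrt5)$. This leaves open for which parameters the rank jumps and RM turns into CM. For $\Q(\sqrt{13})$, they obtained further numerical evidence \cite{EJ18}. Van Geemen and M.~Sch\"utt \cite{GS} constructed explicit examples for $\Q(\sqrt d)$, $d=2,3,5,7$, and for the real cyclotomic fields of conductors $7$, $9$, and $11$. General existence theorems over $\C$ are proven in \cite{GS,BGS}. These yield neither equations nor models over $\Q$.

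\begin{ttt}\textbf{The results.}
i) The congruence condition in the theorem of Elsenhans and Jahnel can be removed. The surface $X^{(2,t)}$ has geometric Picard rank $16$ and RM by $\Q(\sqrt2)$ for \emph{every} rational $t\neq0$, while $t=0$ is a true exception [Theorem~\ref{all2}]. For $X^{(5,t)}$ and $\Q(\sqrt5)$, there are exactly six exceptions [Theorem~\ref{all5}].
\smallskip

\noindent ii) Their conjecture is true [Theorem~\ref{conj}], and $X^{(13)}$ has geometric Picard rank $16$ and RM by $\Q(\sqrt{13})$ [Theorem~\ref{X13}].
\smallskip

\noindent iii) We give an explicit family over $\Q$ with RM by $\Q(\sqrt{13})$, and one over $\Q(\sqrt{17})$ with RM by $\Q(\sqrt{17})$ [Theorem~\ref{fam}]. We know of no earlier proven example for either field.
\smallskip

\noindent iv) There are infinitely many six-line $K3$ surfaces over $\Q$ having RM by the ring of integers of $\Q(\sqrt d)$, for $d$ square-free, if and only if
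$$d\in\{2,\,5,\,10,\,13,\,26,\,29,\,37,\,53,\,61,\,101\}.$$
There is none at all, unless $d$ is $2$, $p$, or $2p$ for a prime $p\equiv5\pmod8$ [Theorem~\ref{class}]. This agrees with the unsuccessful search for $d=17$ in \cite{EJ14}.
\smallskip

Van Geemen's problem is not solved here for all $d$. In particular, we have no equations for the seven further fields in iv). Neither do we classify non-maximal orders, or the finitely many surfaces that may exist for other values of $p$.
\medskip

\noindent\emph{Our approach.}
We show that the period map of each family is extremal for the Schwarz lemma, which requires only the local monodromies. The principle that equality in such an Arakelov inequality singles out Shimura curves is taken from X.~Sun, S.-L.~Tan, E.~Viehweg, and K.~Zuo \cite{STZ,VZ}. The arithmetic results then come from Shimura's reciprocity law, applied at the prime $2$.
\end{ttt}

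\section{Hodge structures}

We view $E(X)$ as a subfield of $\C$ via its action on $H^{2,0}(X)$. As in \cite{EJ20}, we say that $X$ is \emph{acted upon} by $F$ if $F\subseteq E(X)$. A dominant rational map between $K3$ surfaces induces an isomorphism of the rational transcendental Hodge structures. It therefore preserves $E(X)$ and the Picard rank. A hat denotes finite adeles.

\begin{facts}\label{facts}
i) (\cite{Za}, \cite[Lemma~3.2]{Ge}) The field $E(X)$ is CM or totally real. In the latter case, its elements are self-adjoint and $\dim_{E(X)}T(X)_\Q\ge3$.

Consequently, let $X$ be of rank $\ge16$ and acted upon by a real quadratic field $F$. Then either the rank is $16$ and $E(X)=F$, or the rank is $18$ and $E(X)$ is a quartic CM field.
\smallskip

\noindent ii) (\cite[II.6.26]{DMOS}) Hodge classes on $X\times X$ are absolute Hodge. Thus, for $\sigma\in\Aut(\C)$, the canonical isometry $\sigma_*\colon H^2(X,\Z_l(1))\to H^2(X^\sigma,\Z_l(1))$ carries $a\in E(X)$ to $\sigma(a)\in E(X^\sigma)$. If $X$ is defined over $\Q$ then $E(X)/\Q$ is therefore Galois.
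\smallskip

\noindent iii) (Rizov \cite{Ri}, cf.~\cite{Va}) Suppose that $T(X)_\Q$ has dimension one over $E=E(X)$. Let $\sigma\in\Aut(\C/E)$ extend the Artin symbol of $e\in\widehat E^*$. Then, on $T(X)\otimes\widehat\Q$, the map $\sigma_*$ is multiplication by $e/\bar e$, followed by a rational Hodge isometry. In particular, when $X$ is defined over $E$, Frobenius elements at good primes act on $T(X)\otimes\Q_l$ as elements of $E$.
\end{facts}

\begin{lem}[Schwarz lemma]\label{schwarz}
Let $V$ be a real quadratic space of signature $(2,n)$, $\D$ the unit disc, and $\omega\colon\D\to V_\C$ holomorphic, with $\langle\omega,\omega\rangle=0<\langle\omega,\bar\omega\rangle$. Then
$$-\partial_z\partial_{\bar z}\log\langle\omega,\bar\omega\rangle\le\frac2{(1-|z|^2)^2}.$$
If equality holds at one point then $[\omega]$ maps $\D$ isomorphically onto a component of the period domain of a subspace $W\subseteq V$ of signature $(2,1)$.
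\end{lem}

\begin{proof}
It suffices to consider $z=0$. Normalize $e=\omega(0)$ by $\langle e,\bar e\rangle=1$. Using a real basis, identify $\{e,\bar e\}^\perp$ with $\C^n$ and the form $-2\,\zeta\cdot\zeta$. After division by $\langle\omega,\bar e\rangle$,
$$\omega=e+\zeta+(\zeta\cdot\zeta)\bar e,\qquad 0<\langle\omega,\bar\omega\rangle=1-2|\zeta|^2+|\zeta\cdot\zeta|^2\le(1-|\zeta|^2)^2,$$
where $\zeta$ is meromorphic and $\zeta(0)=0$. By connectedness, $|\zeta|<1$, so $\zeta$ is holomorphic. Its Taylor coefficients satisfy $\sum|\zeta_k|^2\le1$. The left hand side of the assertion equals $2|\zeta_1|^2$ at $0$, which proves the inequality.

In the case of equality, $\zeta=z\zeta_1$. Letting $|z|\to1$ gives $|\zeta_1\cdot\zeta_1|=1=|\zeta_1|^2$. Hence $\zeta_1$ is a multiple of a real vector, and $W_\C$ is the span of $e,\zeta_1,\bar e$.
\end{proof}

\section{A criterion for real multiplication}

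\begin{nota}
Write a monic sextic $f\in\C[u]$ as $f=g^2-h$, with $g$ a monic cubic and $\deg h\le2$. Suppose $h\neq0$. Then
$$S_f\colon y^2=x(x^2+2gx+h)\qquad\text{and}\qquad S'_f\colon y^2=x(x^2-2gx+f)$$
are minimal Weierstrass equations of $2$-isogenous elliptic $K3$ surfaces, cf.~\cite{CMS}. An affine change of $u$ does not affect them. Put $\omega=dx\wedge du/y$ on $S_f$.

We call $f$ \emph{general} if it is separable and $h$ has two distinct roots. Then the Weierstrass model of $S_f$ has a node over each root of $h$, a $D_{12}$ singularity over $\infty$, and no others. Let $T\subset H^2(S_f,\Q)$ be the orthogonal complement of the zero section and the fiber components. It has signature $(2,4)$.

We call $f$ \emph{mild} if $h$ is non-constant and has no double root at which $g$ vanishes.
\end{nota}

\begin{lem}\label{mono}
Let $f_\tau=g_\tau^2-h_\tau$ depend holomorphically on $\tau$ in a disc and be general for $\tau\neq0$. Assume $h_0\neq0$, and let $\mu$ be the monodromy on $T$.

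\noindent{\rm i)} After a finite base change, $T$ extends to a variation of Hodge structures over the disc and $\omega$ to a section without zeros. The transcendental part of the central fiber is $T(S_{f_0})_\Q$.

\noindent{\rm ii)} Suppose that $f_0$ is mild, that the roots of $f_\tau$ are single-valued, and that $\disc h_\tau$ and the leading coefficient of $h_\tau$ have even order at $0$. Then $\mu=1$.

\noindent{\rm iii)} Suppose that $\disc h_\tau$ has even order at $0$. Assume either that $h_0$ is constant and $f_0$ separable, or that $f_0$ has five distinct roots, its double root being a double root of $h_0$. Then $\mu^2=1$.
\end{lem}

\begin{proof}
i) follows from the simultaneous resolution of rational double points \cite{Br}. By the same theory, the monodromy is a product of elements $w_P$ of the Weyl groups of the singular points $P$ of the central Weierstrass model. Here, $w_P$ depends only on the induced deformation of $P$. It is trivial if that deformation has a simultaneous resolution without base change.

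ii) Let $P$ lie over $u_0\in\C$. If $g_0(u_0)\neq0$ then the fiber is multiplicative and the deformation has the form $XY=h_\tau^2f_\tau$. All roots of the right hand side are single-valued, so there is a simultaneous resolution. If $g_0(u_0)=0$ then $u_0$ is a simple root of $h_0$, and $P$ is a node that persists.

Over $\infty$, the deformation is trivial if $\deg h_0=2$. If $\deg h_0=1$ then $P$ has type $D_{14}$. In the space of all sextics, it breaks up into $D_{12}+A_1$ exactly off the smooth hypersurface $\deg h=1$. A small loop around this hypersurface contributes an element that acts on $T$ through a subspace of dimension $14-13=1$, hence with order $\le2$. By assumption, $w_P$ is an even power of that element.

iii) The only point that deforms has type $D_{16}$ or $D_4$, respectively. The monodromy fixes the exceptional curves over the two nodes, since the roots of $h_\tau$ are single-valued. It fixes the components of the $\mathrm I_8^*$ fiber as well, because the zero section and the section $(0,0)$ meet that fiber at opposite ends. So $w_P$ is a product of reflections in roots orthogonal to all these curves. The orthogonal complement of $D_{12}$ in $D_{16}$ is $D_4$, and the roots of $D_4$ orthogonal to a given one form a system $3A_1$. Hence the reflections commute.
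\end{proof}

\begin{theo}\label{crit}
Let $f=g^2-h\in\overline\Q[u,s]$ be a family of sextics, general for almost all $s$ and with $h\neq0$ for all $s\in\C$. Let $d>1$ be square-free. Assume the following.

\noindent{\rm a)} When $u$ and $s$ are given the weights $1$ and $2$, the parts of highest weight of $g$ and $h$ are $u^3+asu$ and $cs^2u^2$, where $c(a^2-c)\neq0$.

\noindent{\rm b)} $4a^2/c=\gamma+\gamma^{-1}+2$ for some $\gamma$ with $64(4\gamma-1)^3/\gamma=j(\sqrt{-d})$.

\noindent{\rm c)} The local monodromy of $T$ has order $\le2$ at the points of a three-element set $\Sigma\subset\C$, and is trivial at the other points of $\C$.

Then every fiber $S_s$ is acted upon by $F=\Q(\sqrt d)$. For all but finitely many $s$ in any given number field, $S_s$ has Picard rank $16$ and RM by $F$.
\end{theo}

\begin{proof}\leavevmode
\step{First}{Uniformization.}
Put $s=\tau^{-2}$ and $f_\tau=\tau^6f(u/\tau,\tau^{-2})$. Then $f_0=u^2((u^2+a)^2-c)$ and $h_0=cu^2$, and $\disc h_\tau$ is an even function. So Lemma~\ref{mono}.iii) applies. For $\tau=z^2$, the map $(u,x,y)\mapsto(z^2u,z^6x,z^9y)$ identifies the two families, and $\omega=z\,\omega_\tau$. Thus, in the coordinate $z=s^{-1/4}$, the monodromy is trivial and $\omega$ has a simple zero.

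Let $\Gamma\backslash\D$ be the $s$-line, with orbifold points of order $2$ at $\Sigma$ and of order $4$ at $\infty$. The cocompact Fuchsian group $\Gamma$ acts on $T$, and $\omega\colon\D\to T_\C$ is holomorphic and equivariant. Its only zeros are the simple ones over $\infty$. Multiplied by $\frac1\pi dx\,dy$, both sides of the inequality in Lemma~\ref{schwarz} descend to $\Gamma\backslash\D$. The left one integrates to the degree of the divisor of $\omega$, which is $\frac14$. By Gauss--Bonnet, the right one integrates to $-2+\frac32+\frac34=\frac14$.

Hence equality holds. The periods span $W_\C$, for a $\Gamma$-stable subspace $W\subset T_\R$ of signature $(2,1)$. Moreover, $W\cong\mathfrak{sl}_2(\R)$, with $\Gamma$ acting by the adjoint representation, up to sign.

\step{Second}{Endomorphisms.}
The representation $W$ is absolutely irreducible and unbounded, while $W^\perp$ is definite. Therefore, $A=\End_\Gamma(T)$ satisfies $A_\R=\R\times\End_\Gamma(W^\perp)$ and is semisimple. Its elements act on $W$ by scalars and preserve $W^\perp$, which is of type $(1,1)$. So they are Hodge endomorphisms at every point of $\D$.

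The image of $A$ in the factor $\R$ is a number field $F'$, and a direct factor of $A$. Let $T'$ be the corresponding summand of $T$. Then $W=T'\otimes_{F'}\R$. Hence $\dim_{F'}T'=3$ and $[F':\Q]\le2$. Further, $T'$ contains the transcendental part of every fiber.

\step{Third}{The fiber at infinity.}
This is $S_\infty\colon y^2=x(x^2+2(u^3+au)x+cu^2)$. Substitute $x=uX$, $X+2a+c/X=v^4$, and $u=v^2U$. We see that $S_\infty$ is dominated by $C_1\times C$. Here, $C_1\colon Z^2=2U^3+U$ has CM by $\Q(i)$ and, after scaling,
$$C\colon Y^2=v^8-2kv^4+1,\qquad k^2=a^2/(a^2-c).$$
The form $\omega$ pulls back to a multiple of $dU/Z\wedge v^2dv/Y$. By b), the sign of $k$ may be chosen such that $\gamma=\frac{k+1}{k-1}$.

Via $x=(v+1/v)^2$, the curve $C$ maps to $C_2\colon y^2=x(x^2-4x+2-2k)$, whose $j$-invariant is $64(4\gamma-1)^3/\gamma$. The differential of $C_2$ pulls back to a multiple of $(v^2-1)dv/Y$, and composing with $v\mapsto iv$ gives $(v^2+1)dv/Y$. Hence $T(S_\infty)_\Q$ is isomorphic to the simple Hodge structure $H^1(C_1)\otimes H^1(C_2)$, whose endomorphism field is $\Q(i,\sqrt{-d})$. It has dimension $4$, so $F'\neq\Q$. Being a real subfield of $\Q(i,\sqrt{-d})$, the field $F'$ equals $F$, and $T'=T$.

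\step{Fourth}{Finiteness.}
By Fact~\ref{facts}.i), the exceptional fibers have rank $18$ and CM. Over a given number field, such surfaces fall into finitely many geometric isomorphism classes \cite{OS}. Their discriminants are thus bounded, and so their periods are orthogonal to non-zero lattice vectors in $T$ of bounded length. Only finitely many such vectors occur for periods in a compact fundamental domain. Each has a non-zero component in $W$ and is hence orthogonal to at most one point of $\D$.
\end{proof}

\section{Explicit families}

Put $\theta=-\frac{1+\sqrt{17}}2$, so that $\theta^2=4-\theta$, and
\begin{gather*}
A=(5+2\theta)s+8-3\theta,\qquad A'=(55+21\theta)s+24-6\theta,\\
s_1=-4-3\theta,\qquad s_2=\tfrac14(25\theta-39),\qquad s_3=13\theta-20.
\end{gather*}

\begin{theo}\label{fam}
For $d=2,5,13,17$, let $S^{(d)}_s$ be the $K3$ surface $y^2=x(x^2+2gx+h)$, where
\begin{align*}
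d=2\colon\quad&g=u^3-\tfrac52u-2s,\qquad h=s^2u^2+2su+2s^2+\tfrac12,\\
d=5\colon\quad&g=u^3-\tfrac52su,\qquad h=\tfrac54s^2u^2+(5s^2-5s+1)u,\\
d=13\colon\quad&g=u^3+u^2+7u-5-13s(5u-3),\\
&h=(u+3)\bigl(13s^2(u+12)-52s+4\bigr),\\
d=17\colon\quad&g=u^3+12u^2+\tfrac12(56-5\theta+5s)u+\tfrac12A',\\
&h=\tfrac14(Au+A')^2-(56+22\theta)(s-s_1)(s-s_2)u.
\end{align*}
Then every $S^{(d)}_s$ is acted upon by $\Q(\sqrt d)$. For all but finitely many $s$ in any given number field, it has Picard rank $16$ and RM by $\Q(\sqrt d)$.
\end{theo}

\begin{proof}
We apply Theorem~\ref{crit}. Assumption a) is clear, and
$$4a^2/c=0,\quad20,\quad1300,\quad(40+10\sqrt{17})^2,$$
respectively. For $d=2$, take $\gamma=-1$, as $j(\sqrt{-2})=8000$. Otherwise, take $\gamma=\mathfrak f(\sqrt{-d})^{24}/64$, for $\mathfrak f$ the Weber function. By \cite[Tabelle~VI]{We}, this is $(2+\sqrt5)^2$, $(18+5\sqrt{13})^2$, and $\xi^{12}$ with $\xi+\xi^{-1}=\frac{1+\sqrt{17}}2$. This gives b). We check c) using Lemma~\ref{mono}. At points of $\Sigma$ where $f$ is mild, part ii) is applied after a quadratic base change.
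\smallskip

\noindent$d=2$. Here,
$$f=(u^2-2)\bigl((u-1)^2-\tfrac12-s\bigr)\bigl((u+1)^2-\tfrac12+s\bigr),\qquad\disc h=2s^2(1-4s^2).$$
The sextic is mild for $s\neq0$, and part iii) applies at $0$. So $\Sigma=\{0,\pm\frac12\}$.
\smallskip

\noindent$d=5$. The roots of $f$ are $0$, $1$, and $\cos\frac{2\pi k}5\pm\sqrt{4s-1}\,\sin\frac{2\pi k}5$, for $k=1,2$. The sextic is mild, except at the two zeros of $5s^2-5s+1$, where iii) applies. These and $\frac14$ form $\Sigma$.
\smallskip

\noindent$d=13$. The discriminant of $h$ is $(117s^2-52s+4)^2$, and $g(-3)=234s-44$ does not vanish at its zeros. So $f$ is always mild. Further, $f=(u-1)f_5$, where
\begin{align*}
f_5={}&1053(4u-1)s^2-26(5u^3+7u^2+39u-9)s\\
&+u^5+3u^4+18u^3+22u^2+61u-13.
\end{align*}
The discriminant of $f_5$ with respect to $s$ is $52u(u+3)(u^2+8u+3)^2$. The curve $f_5=0$ is birationally parametrized by
$$u=\frac{(x+13)^2}{4(x^2-13)},\qquad832s-117=x+\frac{52(5x+13)}{x^2-13}+\frac{1352(x^2+6x+13)}{(x^2-13)^2}.$$
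On the elliptic curve $y^2=x^3+\frac{13}2x^2+26x+\frac{169}2$, duplication interchanges the abscissae $\pm\sqrt{13}$. They thus belong to a subgroup of order $5$, and the right hand side above is V\'elu's formula \cite{Ve} for the quotient isogeny. Therefore, over $\C$, the map $x\mapsto s$ is branched only at the three values given by the points of order two on the quotient, and has ramification indices $\le2$. These values form $\Sigma$.
\smallskip

\noindent$d=17$. Expanding, one finds
\begin{align*}
f&=u\bigl((u+8+\theta)^2-\theta s\bigr)\bigl((u+2)^2(u+4-2\theta)+(5+\theta)s(u+3+\theta)\bigr),\\
h&=\tfrac14(Au-A')^2+(387+151\theta)(s-s_3)^2u.
\end{align*}
The two formulas for $h$ show that $\disc h$ is a non-zero constant multiple of $(s-s_1)(s-s_2)(s-s_3)^2$. It does not vanish at the zero $48-31\theta$ of $A$, so $h$ is never constant. At $s_1,s_2,s_3$, the double root of $h$ is $-8-2\theta$, $-3-\theta$, and $4+2\theta$, respectively, and it is not a root of $f$. Hence $f$ is always mild.

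The quadratic factor of $f$ has a double root only for $s=0$. The cubic factor has the double roots $-2$, $-6$, $-\frac{1+\theta}2$ for $s=0,s_1,s_2$, and is separable otherwise. So $\Sigma=\{0,s_1,s_2\}$.
\end{proof}

\begin{rem}
For $d=5$, the sextic is built from a Dickson polynomial, as are many examples in \cite{GS}. The $5$-isogeny used for $d=13$ was suggested by the arithmetic curves of signature $(1;2)$, cf.~\cite{Si}.
\end{rem}

\section{The conjecture of Elsenhans and Jahnel}

Let $X$ be given by $w^2=q_1q_2q_3$, where
$$q_1=a_1y^2+b_1yz+c_1z^2,\quad q_2=a_2z^2+b_2zx+c_2x^2,\quad q_3=a_3x^2+b_3xy+c_3y^2.$$
Assume that the discriminants $\Delta_i$ of the $q_i$ are non-zero and that at most one of the $a_i,c_i$ vanishes. Then the six lines are distinct and no four are concurrent, so $X$ resolves to a $K3$ surface. Choose $\delta=\sqrt{\Delta_1\Delta_2}$ and put
\begin{gather*}
M=b_1b_2b_3+4(a_1a_2a_3+c_1c_2c_3),\qquad\ell(\xi)=b_3\xi-M,\\
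\psi(\xi)=\Delta_3\bigl((\xi-b_1b_2)^2-16a_1a_2c_1c_2\bigr),\qquad\varphi=\ell^2-\psi,\\
(m_1,m_2,m_3)=(b_3\delta,-M,-b_3\delta),\qquad(n_1,n_2,n_3)=(\varphi(\delta),16\delta^2a_3c_3,\varphi(-\delta)).
\end{gather*}

\begin{lem}\label{isog}
Let $f=f_1f_2f_3$, for $f_i=(u-m_i)^2-n_i$. Then $h\neq0$ and there is a dominant rational map $X\dashrightarrow S_f$ over $\C$.
\end{lem}

\begin{proof}
Over a field containing $\C$, the genus one curve $w^2=\kappa(az^2+bz+c)(a'z^2+b'z+c')$ has the Jacobian
$$w^2=\kappa(\eta-bb'+2ac'+2a'c)\bigl(\eta^2-(b^2-4ac)(b'^2-4a'c')\bigr).$$
It is isomorphic to its Jacobian when one of the factors has constant coefficients. Put $y=1$ and apply this to $q_1q_2$ in the variable $z$, writing $\eta=x\xi$. This gives
$$w^2=(\xi^2-\delta^2)\,q_3(x,1)\bigl(2c_1c_2x^2+(\xi-b_1b_2)x+2a_1a_2\bigr).$$
A second application, in the variable $x$, gives $w^2=(\xi^2-\delta^2)(\eta-\ell)(\eta^2-\psi)$. Both curves used are smooth, as $X$ is not ruled. The $2$-isogeny with kernel $\eta=\ell$ replaces $\psi$ by $\varphi$. Now substitute $\delta(2\xi-1)$ for $\xi$, and translate $u$ and the $m_i$ such that $m_1=0$. We arrive at the $K3$ surface
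\begin{equation}\label{mid}
w^2=\xi(\xi-1)(\eta-\ell)(\eta^2-\varphi),
\end{equation}
where now $\ell=m_2-m_3\xi$ and $\varphi=n_2\xi^2+(n_1-n_2-n_3)\xi+n_3$.

On the other hand,
$$g=u(u-m_2)(u-m_3)-\tfrac12\bigl[n_1(u-m_2-m_3)+n_2(u+m_2-m_3)+n_3(u-m_2+m_3)\bigr].$$
On $S'_f$, introduce $Z,v,\xi,\eta$ successively by
$$x=f_1Z,\quad Z=u+v-m_2-m_3,\quad vZ=P\xi,\quad\eta=(v-m_3)\xi-(v-m_2),$$
where $P=(v-m_3)^2-n_2$. This is a birational change of coordinates. With $Q=(v-m_2)^2-n_3$ and $N=(v-m_2)(v-m_3)+\frac12(n_1-n_2-n_3)$, one has
$$f_1Z^2-2gZ+f_2f_3=v^2Z^2-2NvZ+PQ=P(\eta^2-\varphi),\qquad v(\xi-1)=\eta-\ell.$$
Thus, $x(x^2-2gx+f)$ equals the right hand side of \eqref{mid}, up to a square. So $S'_f$ is not rational, which gives $h\neq0$. Finally, $S'_f$ is $2$-isogenous to $S_f$.
\end{proof}

\begin{coro}\label{match}
The surfaces $X^{(2,t)}$, $X^{(5,t)}$, and $X^{(13)}$ dominate $S^{(d)}_s$, for $d=2,5,13$ and
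$$s=\frac12-\frac{8t^2}{(t^2+2)^2},\qquad s=\frac{(t+2)(t+10)}{t^2+20t+20},\qquad s=\frac{10}3,$$
respectively. This holds for all $t\in\Q$ and for almost all $t\in\C$.
\end{coro}

\begin{proof}
The assumptions on the $q_i$ are fulfilled. Put $r=t^2+2$ and $\kappa=t^2+20t+20$. The data are as follows.
$$\begin{array}{c|c|c|c}
\delta&\rho&(m_i/\rho)&(n_i/\rho^2)\\\hline
\frac12(t^2-2)^2&r\delta&(1,-3,-1)&(2+4s,\ 2-4s,\ 8)\\[2pt]
\frac{\sqrt5}{40}\kappa&\frac1{40}\kappa&(\sqrt5,-3,-\sqrt5)&((5-\sqrt5)(8s-2),\ 4,\ (5+\sqrt5)(8s-2))\\[2pt]
48\sqrt{13}&416&(3\sqrt{13},-33,-3\sqrt{13})&(96(13-2\sqrt{13}),\ 324,\ 96(13+2\sqrt{13}))
\end{array}$$
Replacing $u$ by $\rho(2u-1)$, $-\rho(4u+1)$, and $-3\rho(u+4)$, respectively, turns $f$ into a multiple of the sextic from Theorem~\ref{fam}.
\end{proof}

Below, $X_p$ is the reduction of the double plane, the $q_i$ being scaled to be $p$-integral. Resolving rational double points does not change $\#X_p(\F_p)$ modulo $p$.

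\begin{theo}[{\cite[Conjecture~5.13]{EJ14}}]\label{conj}
One has $\#X^{(5,t)}_p(\F_p)\equiv1\pmod p$ for all $t\in\Q$ and all primes $p$ inert in $\Q(\sqrt5)$. Likewise, $\#X^{(13)}_p(\F_p)\equiv1\pmod p$ for all $p$ inert in $\Q(\sqrt{13})$.
\end{theo}

\begin{proof}
For $p=2$, there are seven points. For $p$ odd, $\#X_p(\F_p)\equiv1+H_p$, where the Hasse invariant $H_p$ is the coefficient of $(xyz)^{p-1}$ in $(q_1q_2q_3)^{(p-1)/2}$.

Let a $K3$ surface over a number field be acted upon by a quadratic field $F$ in which $p$ is inert. Then no good reduction above $p$ is ordinary, cf.~\cite[Corollary~4.13]{EJ14}. Indeed, by \cite{BK}, the invariants of any open subgroup of inertia in $T(X)\otimes\Q_p$ would form a line over $\Q_p$. But, by Fact~\ref{facts}.ii), for a small subgroup they form a vector space over the field $F\otimes\Q_p$.

Good reduction holds when no three lines are concurrent modulo $p$. This means $n_1n_3\prod a_ic_i\Delta_i\not\equiv0$, because $n_1n_3$ vanishes exactly when the $q_i$ have a common zero. For $X^{(5,t)}$ and $p\nmid10$, the table above shows that this excludes only finitely many $t\in\overline\F_p$. Lifting the others to number fields, we see that $H_p\in\F_p[t]$ is the zero polynomial. If $t$ is not $p$-integral then $z^4$ divides the reduction of $q_1q_2$, and $H_p=0$ again.

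For $X^{(13)}$, the only odd inert prime excluded is $5$. There $a_1\equiv0$, and
$$H_5=\prod(b_i^2+2a_ic_i)+\prod2b_ic_i+\prod c_i^2\equiv0+4+1\equiv0.\qedhere$$
\end{proof}

\begin{theo}\label{X13}
$X^{(13)}$ has geometric Picard rank $16$ and RM by $F=\Q(\sqrt{13})$.
\end{theo}

\begin{proof}
Otherwise, by Corollary~\ref{match} and Facts~\ref{facts}, the rank is $18$ and $E=E(X^{(13)})\supset F$ is a quartic CM field, Galois over $\Q$.

The prime $23$ is good, and the double plane has $551=23^2+23+1-2$ points over $\F_{23}$. So Frobenius has trace $-2$ on the six-dimensional anti-invariant part of $H^2$. Its trace on the transcendental part is $-2+23k$, for an integer $k$ with $|k|\le2$. As this is non-zero, Frobenius is $E$-linear rather than semilinear. By Fact~\ref{facts}.iii), it is an algebraic integer $\pi\in E$ with $\pi\bar\pi=23^2$.

Both conjugates of $\beta=\pi+\bar\pi$ lie in $[-46,46]$. At most one eigenvalue of Frobenius is a $23$-adic unit, so $23\mid N_{F/\Q}\beta$. Up to conjugation, this leaves
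$$\beta=22+4\sqrt{13},\quad\tfrac{21+15\sqrt{13}}2,\quad-1+4\sqrt{13},\quad\tfrac{-25+15\sqrt{13}}2,\quad-24+4\sqrt{13}.$$
Modulo squares, $N_{F/\Q}(\beta^2-46^2)$ equals $3$, $23\cdot107$, $3\cdot29\cdot79$, $13\cdot17$, and $17$, respectively. None of these is a square in $F$. Hence $E=F(\sqrt{\beta^2-46^2})$ is not Galois over $\Q$, a contradiction.
\end{proof}

\section{The exceptional parameters}

\begin{nota}
Let $F\subset\R$ be a real quadratic field having only one prime $\p$ above $2$. Let $B/F$ be the quaternion algebra ramified at $\p$ and at the other real place, $B_0$ its trace zero part, and $\OO$ a maximal order. If $\mathfrak P$ is the maximal ideal of $\OO_\p$ then $G=B_\p^*/F_\p^*(1+\mathfrak P)$ is dihedral of order $2(N\p+1)$. Its rotations are the classes whose reduced norm has even valuation. For a subgroup $H\subseteq G$ with preimage $\widetilde H$, put
$$K_H=\widehat F^*\,\widetilde H\prod_{v\neq\p}\OO_v^*,\qquad Y_H=B^*\backslash(\C\setminus\R)\times\widehat B^*/K_H.$$
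\end{nota}

\begin{facts}[\cite{Sh,De}]\label{shim}
i) The curves $Y_H$ have compatible canonical models over $F$, and $G$ acts on $Y_1$ over $F$. The geometric components are indexed by $\widehat F^*/F^*_+\nrd K_H$ and are permuted transitively by the Galois group.
\smallskip

\noindent ii) A point $[z,b]$ is a CM point if $z$ is fixed by a quadratic extension $E\subset B$ of $F$. The Artin symbol of $e\in\widehat E^*$ then sends it to $[z,eb]$. Its order $R=E\cap b\widehat\OO b^{-1}$ is maximal at $\p$. The points of $Y_G$ belonging to $R$ form a torsor under $C(R)=\widehat E^*/E^*\widehat F^*\widehat R^*E_\p^*$.
\smallskip

\noindent iii) In particular, over a CM point of $Y_G$ that is not elliptic, the fiber of $Y_H$ is $G/H$, and the Artin symbols of $E_\p^*$ act on it through the image of $b^{-1}E_\p^*b$ in $G$. This image is the rotation subgroup if $\p$ is inert in $E$. It is generated by a reflection if $\p$ ramifies.
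\end{facts}

For $d=2$ and $d=5$, all the $Y_H$ are geometrically connected, and $Y_G$ is the triangle orbifold of type $(3,2,8)$ and $(4,2,5)$, respectively \cite{Ta}. The elliptic points are $F$-rational, as their orders are distinct. Let $J$ be the coordinate taking the values $0,1,\infty$ at them, in the order listed.

\begin{lem}\label{J}
For $d=2$ and $d=5$, put
$$J(s)=\frac{4(1-s^2)^3}{27s^4}\qquad\text{and}\qquad J(s)=\frac{(5s^2-5s+1)^2}{4s^5},$$
respectively. Then $S^{(d)}_s$ has rank $18$ if and only if $J(s)$ is a CM point. The two CM fields agree.
\end{lem}

\begin{proof}
Up to sign, the numerator of $J-1$ is $(4s^2-1)(s^2+2)^2$, respectively $(4s-1)(s^2-3s+1)^2$. So $J$ is an orbifold covering $\Gamma\backslash\D\to Y_G$, and $\Gamma\subset B^*/F^*$. Now $T$ and $B_0$ are two $\Gamma$-stable $F$-forms of the absolutely irreducible representation $W$, hence proportional. A vector $0\neq v\in B_0$ is orthogonal to $\omega(z)$ if and only if it fixes $z$. In this case, $F(v)$ acts on $v^\perp$ by Hodge endomorphisms, via left multiplication.
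\end{proof}

\begin{theo}\label{all2}
For every rational $t\neq0$, the surface $X^{(2,t)}$ has geometric Picard rank $16$ and RM by $\Q(\sqrt2)$. For $t=0$, the rank is $18$.
\end{theo}

\begin{proof}
The $S_3$-covering $Y_1\to Y_G$ necessarily has ramification indices $(3,2,2)$. Geometrically, it is thus given by
$$J=\frac{(\zeta^2+3)^3}{27(\zeta^2-1)^2}.$$
In both models, the deck transformations are defined over $F$. As $S_3$ has trivial center, the models agree over $F$.

Let $s$ be as in Corollary~\ref{match}. Then $\zeta=4\sqrt2\,t(t^2-2)/(t^2+2)^2$ satisfies $\zeta^2=1-4s^2$, so it is an $F$-rational point of $Y_1$ over $J(s)$. By Fact~\ref{shim}.iii), $J(s)$ is a CM point if and only if it is elliptic. This means $\zeta^2\in\{-3,0,1,9\}$. Since $\zeta^2$ is twice a rational square, it happens exactly for $t=0$.
\end{proof}

From now on, $\cl(E)$ is the class number of a field $E$, and $\cl(m)$ that of $\Q(\sqrt m)$.

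\begin{theo}\label{all5}
Let $t\in\Q$. Then $X^{(5,t)}$ has geometric Picard rank $18$ if
$$t\in\{-14,\,-10,\,-6,\,-\tfrac{10}3,\,-2,\,-\tfrac{10}7\}.$$
Otherwise, it has geometric Picard rank $16$ and RM by $\Q(\sqrt5)$.
\end{theo}

\begin{proof}\leavevmode
\step{First}{The $s$-line.}
Let $H\subset G$ have order two. The covering $Y_H\to Y_G$ has the cycle types $(2,2,1)$, $(2,2,1)$, $(5)$. There is only one such covering, and it has no automorphisms. So $Y_H$ is the $s$-line, over $F$. The rational $s$ over elliptic points are $0$ and $\frac14$.

Let $s\in\Q$ be another CM point, with order $R\subset E$. By Facts~\ref{shim}, $C(R)$ is trivial, $2$ ramifies in $E/F$, and $s$ is the only rational point in its fiber. Thus, $\Pic R$ is generated by the prime above $2$ and has at most two elements. Further, $E/\Q$ is Galois, by Fact~\ref{facts}.ii).

\step{Second}{The possible orders.}
The narrow class number of $F$ is one. So $2^{r-1}\mid\cl(E)$ if $r$ finite primes ramify in $E/F$. Hence at most one odd prime ramifies. Being Galois invariant, it is $(\sqrt5)$ or an inert rational prime $q$. In the latter case, $E=F(\sqrt{-m})$, where $\Q(\sqrt{-m})$ ramifies exactly at $2$ and $q$. Genus theory then gives $\cl(E)\ge\frac12\cl(-m)\cl(-5m)\ge4$, which is impossible. As $2$ is unramified in $\Q(\zeta_5)$, there remain the fields $F(i)$, $F(\sqrt{-2})$, and $F(\alpha)$, for $\alpha^2=-5-\sqrt5$.

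Let $\mathfrak f$ be the conductor of $R$, which is odd, and $\chi$ the character of $E/F$. Then
$$\#\Pic R=\frac{\cl(E)}{[O_E^*:R^*]}\,N\mathfrak f\prod_{\mathfrak q\mid\mathfrak f}\Bigl(1-\frac{\chi(\mathfrak q)}{N\mathfrak q}\Bigr).$$
The unit index is at most $2$ for $F(i)$ and is $1$ otherwise. Odd primes have norm $5$ or $\ge9$. So $\mathfrak f=1$, or $E=F(i)$ and $\mathfrak f=(\sqrt5)$. The maximal orders of $F(i)$ and $F(\sqrt{-2})$ belong to elliptic points. Two orders are left, each giving at most one value of $J$.

\step{Third}{Locating the two points.}
We use a method of Elkies \cite{El}. Let $Y_0\to Y_G$ be the covering of level $\Gamma_0(\sqrt5)$. The elliptic elements $1+i$ and $\sqrt{-2}$ act on $\mathbf P^1(\F_5)$ with cycle types $(4,1,1)$ and $(2,2,2)$, and the one of order five with type $(5,1)$. Place the fourfold zero of $J$ at $x=0$, the fivefold pole at $\infty$, and the simple pole at $\frac14$. Then $(1-4x)(1-J)$ is the square of a cubic, which must be the truncation $1-2x-2x^2-4x^3$ of $\sqrt{1-4x}$. Hence
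$$J=\frac{4x^4(4x^2+4x+5)}{4x-1}.$$
The Atkin--Lehner involution $w$ fixes the elliptic point $\frac14$ of order five. It must then interchange the points $-\frac12\pm i$ of order four. So $w(x)=\frac{11-19x}{19+24x}$.

The element $\alpha$ normalizes an Eichler order of level $\sqrt5$. The point belonging to $F(\alpha)$ therefore lies under the other fixed point $x=-\frac{11}6$ of $w$. This is a CM point, with $J=-11^4/3^5$, and $s=-\frac34$ lies above it. The point $x=0$ corresponds to a line in $\F_5^2$ that is not stable under $i$. So $w(0)=\frac{11}{19}$ lies over a point of conductor $(\sqrt5)$ in $F(i)$. Here, $J=500\cdot11^4/19^5$ and $s=\frac{19}{80}$.

\step{Fourth}{Conclusion.}
By Corollary~\ref{match}, $(s-1)t^2+(20s-12)t+20(s-1)=0$. For $s=0,\frac14,-\frac34$, the solutions are the six values listed. For $s=\frac{19}{80}$, they are irrational.
\end{proof}

\section{The fields that occur over $\Q$}

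\begin{defi}
Let $d>1$ be square-free and $F=\Q(\sqrt d)$. A $K3$ surface $X$ over $\Q$ is \emph{of type $d$} if $X_\C$ is the minimal resolution of a double plane branched over six lines, and the ring of Hodge endomorphisms of $T(X_\C)$ is $O_F$. Its geometric Picard rank is then $16$.
\end{defi}

\begin{theo}\label{class}
{\rm i)} If there is a surface of type $d$ then $d=2$, $p$, or $2p$, for a prime $p\equiv5\pmod8$.

\noindent{\rm ii)} There are infinitely many surfaces of type $d$, pairwise non-isomorphic over $\C$, if and only if $d\in\{2,5,10,13,26,29,37,53,61,101\}$.
\end{theo}

We use the following description of the moduli space \cite{MSY,Ma,CMS}. Let $\M\subset\mathbf P(2,3,4,5,6)$ be the $\Q$-variety of sextics $f$ with $h\neq0$, up to affine changes of $u$. Let $\Lambda$ be the unimodular lattice of signature $(2,4)$. In $H^2(S'_f,\Z)$, the orthogonal complement of the generic Picard lattice is $\Lambda(2)$. The period map identifies $\M(\C)$ with the quotient of the period domain of $\Lambda$ by $\mathrm O(\Lambda)$. The six-line surfaces of rank $16$ are exactly the $S'_f$ of rank $16$.

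Such a surface determines its point in $\M$. Since rational points of $\M$ lift to sextics over $\Q$, the surface descends to $\Q$ if and only if that point is rational.

\begin{proof}[Proof of Theorem~\ref{class}]\leavevmode
\step{First}{The quaternion algebra.}
Let $X$ be of type $d$. The form on $\Lambda$ is the trace of a ternary $F$-bilinear form, which is perfect with values in the inverse different $\mathfrak d^{-1}$. Write this ternary space as $(B_0,-\lambda\nrd)$, for a quaternion algebra $B$ and $\lambda\in F^*$, unique modulo squares. Its signatures are $(2,1)$ and $(0,3)$. So $\lambda$ is totally positive and $B$ ramifies at the second real place only.

Comparing determinants gives $\lambda\mathfrak d=\mathfrak a^2$ for an ideal $\mathfrak a$, and $L=\mathfrak a\Lambda$ is unimodular for the form $\frac12\mathrm{trd}(x\bar y)$. Taking norms, we see that $d$ is a norm from $F$, hence a sum of two squares, cf.~\cite[Proposition~A.1]{EJ14}. At an odd prime, $B$ splits and $L$ is the trace zero part of a maximal order. By parity, $B$ ramifies at exactly one prime $\p$ above $2$.

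Suppose that $2$ splits in $F$. By Fact~\ref{facts}.ii), some Galois element then maps the two ternary summands of $\Lambda\otimes\Q_2$ isometrically onto each other. But exactly one of them is anisotropic. So $2$ does not split, and $B$ is the algebra of the previous section.

\step{Second}{The lattice at $\p$.}
The trace zero part of $\OO_\p$ is $L_0=O_{F_\p}\vartheta\perp O'\Pi$. Here, $O'$ is the unramified quadratic extension of $O_{F_\p}$, $\vartheta\in O'$ is a unit, and $\varpi=\nrd\Pi$ is a uniformizer. Its dual is $L_0^\vee=O_{F_\p}\vartheta\perp\frac2\varpi O'\Pi$. As $\nrd$ is integral on $L$, we have $L_0^\vee\subseteq L_\p\subseteq L_0$.

If $2$ is inert then $L_\p=L_0$. If $2$ ramifies then the unimodular lattices correspond to the three lines in $L_0/L_0^\vee\cong\F_4$, which are permuted transitively by $O'^*$. Hence the stabilizer of $L_\p$ is $\widetilde H$, where $n=[G:H]$ is $1$ for $d$ odd and $3$ for $d$ even. In both cases, $\nrd\widetilde H=F_\p^*$. Put $Y=Y_H$.

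\step{Third}{Proof of i).}
Fix $\lambda$ as above. Since $\mathrm O(B_0)=\pm B^*/F^*$, the curve $Y$ parametrizes all such $O_F$-lattices together with their Hodge structures. Forgetting $O_F$ gives a morphism $\iota_\lambda\colon Y\to\M$. The non-CM points go to surfaces of rank $16$ with endomorphism ring $O_F$. On them, $\iota_\lambda$ is injective, because Hodge isometries are automatically $F$-linear.

At a CM point with field $E$, conjugation by $e\in\widehat E^*$ is trivial on the algebraic part $E\cap B_0$ and is $e/\bar e$ on its complement. By Facts~\ref{facts}.iii) and \ref{shim}.ii), $\iota_\lambda$ commutes with $\Aut(\C/E)$ on these points, which are Zariski dense. Letting $E$ vary, we see that $\iota_\lambda$ is defined over $F$.

Thus, $X$ gives an $F$-rational point of $Y$, and $Y$ is geometrically connected. That is, $\p$ generates the narrow class group of $F$ modulo squares. By genus theory, this means that $d$ is a prime, or that $d=2p$ with $(\frac2p)=-1$. Together with the first step, this proves i).

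\step{Fourth}{Models over $\Q$.}
From now on, let $d$ be as in i). Then $F$ has a unit $\varepsilon>0$ of norm $-1$. So admissible $\lambda$ exist, for instance $\varepsilon\sqrt d$, and there are finitely many modulo squares. One has $N\lambda\in d\,\Q^{*2}\subset F^{*2}$, so the class of $\lambda$ is Galois invariant. By Fact~\ref{facts}.ii), conjugating a surface of rank $16$ preserves this class locally everywhere, hence globally.

Therefore, $\iota_\lambda(Y)$ is defined over $\Q$. Its normalization is a model $Y_\lambda$ of $Y$ over $\Q$. Up to isomorphism over $\C$, the surfaces of type $d$ correspond to the rational non-CM points of the $Y_\lambda$.

\step{Fifth}{The genus.}
For $d=2,5$, the genus is zero by the previous section. Let $d>5$. The classes in $F^*/F^{*2}$ of even valuation outside $\p$ form a group of order $8$, as $\Cl(F)/\langle\p\rangle$ has odd order. All signs occur, so the totally positive classes are $1$ and $2$. Hence $\OO^1/\{\pm1\}$ has index two in the Fuchsian group of $Y_G$. By the volume formula \cite[Chapter~39]{Vo}, the area of $Y$, divided by $2\pi$, is
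$$\tfrac n2(N\p-1)\zeta_F(-1)=\tfrac32\zeta_F(-1).$$

The kernel of $B_\p^*/F_\p^*\to G$ is a pro-$2$-group and $3\nmid\#H$. So the elliptic points of $Y$ have order $2$ or $4$. The reduced norms being $1$ or $2$ modulo squares, the points of order $4$ and $2$ on $Y_G$ are the CM points of the maximal orders of $E=F(i)$ and $E=F(\sqrt{-2})$. Each has $n$ preimages in $Y$. Indeed, for $d$ even, the stabilizer maps into the rotation subgroup $\Z/3\Z$, hence trivially.

We claim that $\#C(O_E)=\cl(E)/\cl(F)$. For $d$ odd, $\Cl(F)$ injects into $\Cl(E)$, and the prime above $2$ is principal. For $d$ even, the kernel of $\Cl(F)\to\Cl(E)$ contains $\p$ and so has order two \cite[Theorem~10.3]{Wa}. The prime above $\p$ has order two in the cokernel, since its norm $\p$ is not a square in $\Cl(F)$. This proves the claim. By the class number formula for biquadratic fields, whose unit index is $1$ as $N\varepsilon=-1$, the quotient is $\frac12\cl(-d)$ and $\frac12\cl(-2d)$, respectively. Altogether,
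$$8(\mathrm g(Y)-1)=6\zeta_F(-1)-n\bigl(\tfrac32\cl(-d)+\cl(-2d)\bigr).$$

From $\zeta_F(2)>\zeta(4)$, one gets $6\zeta_F(-1)>(\disc F)^{3/2}/60$. An imaginary quadratic field of even discriminant $-q<-4$ has class number at most $\frac{\sqrt q}{4\pi}(\log q+4.2)$, by \cite{Ra}. Here, $q=4p$ or $8p$. It follows that $\mathrm g(Y)\ge2$ for $d=p\ge349$ and for $d=2p\ge106$. The remaining cases are listed below. The class numbers are obtained by counting reduced forms, and $60\zeta_F(-1)=\sum_x\sigma_1\bigl(\frac{\disc F-x^2}4\bigr)$ by Siegel's formula.
$$\begin{array}{c|rrrrrrrrrr}
d&10&13&26&29&37&53&58&61&74&101\\\hline
6\zeta_F(-1)&7&1&25&3&5&7&99&11&123&19\\
\cl(-d)&2&2&6&6&2&6&2&6&10&14\\
\cl(-2d)&2&6&2&2&10&6&6&10&2&6\\
\mathrm g(Y)&0&0&0&0&0&0&10&0&10&0
\end{array}$$
$$\begin{array}{c|rrrrrrrrrrr}
d&109&149&157&173&181&197&229&269&277&293&317\\\hline
6\zeta_F(-1)&27&35&43&39&57&49&81&83&103&85&101\\
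\cl(-d)&6&14&6&14&10&10&10&22&6&18&10\\
\cl(-2d)&10&6&26&10&18&10&26&10&22&18&14\\
\mathrm g(Y)&2&2&2&2&4&4&6&6&10&6&10
\end{array}$$
So the genus is zero for the ten values in ii) and at least two otherwise. In the latter case, Faltings' theorem \cite{Fa} gives finiteness.

\step{Sixth}{Rational points.}
Suppose that the genus is zero. Put $m=3$ if $d=2$, and $m=1$ otherwise. At a CM point with field $E=F(\sqrt{-m})$ and conductor $\mathfrak f$, the lattice $L\cap E$ agrees with $\mathfrak f\sqrt{-m}$ at odd primes. The odd part of the discriminant of the $K3$ surface is therefore $N_{F/\Q}(m\mathfrak f^2)$. Hence the points with field $E$ and $\mathfrak f=1$ form a divisor on $Y_\lambda$ that is defined over $\Q$.

For $d>5$, its degree $\frac n2\cl(-d)$ is odd, by the table. For $d=5$, it is the elliptic point of order four. For $d=2$, it is the unique point of $Y$ over the elliptic point of order three. Consequently, $Y_\lambda\cong\mathbf P^1_\Q$. As in the last step of the proof of Theorem~\ref{crit}, only finitely many rational points are CM points.
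\end{proof}

\begin{rem}
The obstruction in the first step uses maximality only at odd primes. Thus, for $d\equiv1\pmod8$, no order of $2$-power conductor occurs over $\Q$ either.
\end{rem}

\end{document}
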